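\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Screening of a supercritical charge]{Complete screening of a supercritical charge\\ for the massless Klein-Gordon-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q60, 35B40, 35L71}
\keywords{Klein-Gordon-Maxwell system, charge screening, static solutions, global attraction}

\begin{document}
\begin{abstract}
We study the massless Klein-Gordon-Maxwell system with a repulsive quartic potential outside a charged ball. We prove that, above a critical charge, the unique ground state is a scalar cloud which cancels the charge exactly, as found numerically by Aharony, Cuomo, Komargodski, Mezei and Raviv-Moshe. We also prove that every spherically symmetric solution of finite energy converges locally, up to a phase, to a single static solution.
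\end{abstract}
\maketitle

\section{Introduction}

A massless charged scalar field around an impenetrable ball of charge $Z>0$ obeys the Klein-Gordon-Maxwell system
\begin{equation}\label{KGM}
\left\{
\begin{array}{ll}
D_t^2\psi-{\bf D}^2\psi+\la|\psi|^2\psi=0&\hbox{in }\Omega,\\
\nabla\cdot{\bf E}=-\Im(\bar\psi D_t\psi),\quad \nabla\times{\bf H}-\p_t{\bf E}=\Im(\bar\psi\,{\bf D}\psi)&\hbox{in }\Omega,\\
\psi=0,\quad {\bf E}\cdot x=Z&\hbox{on }\p\Omega,
\end{array}\right.
\end{equation}
where $\Omega=\{x\in\R^3\mid |x|>1\}$, $\la>0$, $D_t=\p_t+i\phi$, ${\bf D}=\nabla-i{\bf A}$, ${\bf E}=-\nabla\phi-\p_t{\bf A}$ and ${\bf H}=\nabla\times{\bf A}$. Writing $\Pi=D_t\psi$, the energy is
\[
\E=\frac1{4\pi}\int_\Omega\Big(|\Pi|^2+|{\bf D}\psi|^2+|{\bf E}|^2+|{\bf H}|^2+\frac\la2|\psi|^4\Big)dx.
\]
By a \emph{state} we mean a quadruple $(\psi,\Pi,{\bf A},{\bf E})$ of finite energy, with $\psi,{\bf A}\in H^1_{loc}(\overline\Omega)$, which satisfies the Gauss law and the boundary conditions in the weak sense. The simplest one is the \emph{Coulomb solution} $\psi=0$, $\phi=Z/|x|$, ${\bf A}=0$, whose energy is $Z^2$.

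That a strong Coulomb field makes charged bosons condense goes back to Migdal and to Klein and Rafelski (see \cite{KR,M}). Aharony, Cuomo, Komargodski, Mezei and Raviv-Moshe \cite{A1,A2} arrived at \eqref{KGM} as the semiclassical description of a Wilson line in scalar electrodynamics, with the ball acting as a cutoff. Our boundary conditions are those of \cite[Figure 2]{A1}. They showed that the Coulomb solution is linearly unstable for $Z>\frac12$, computed numerically a static solution with $\psi\ne0$, and studied its far field formally \cite[Sections 2.3 and 2.4]{A2}. They concluded that a supercritical charge is screened \emph{completely}, rather than just down to the critical value. To our knowledge this has not been proved, and it was not known whether the instability leads to any static configuration. The present paper settles the first question, and settles the second in spherical symmetry.

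For spherically symmetric fields we take ${\bf A}=0$ and $\phi\to0$ at infinity, and we set $r=|x|$, $\chi=r\psi$, $P=r\Pi$. Then \eqref{KGM} becomes
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
D_t\chi=P,\qquad D_tP=\chi_{rr}-\la r^{-2}|\chi|^2\chi,\qquad \chi(t,1)=0,\\[1mm]
\displaystyle Q=Z-\int_1^r\Im(\bar\chi P)\,ds,\qquad \phi=\int_r^\infty\frac{Q}{s^2}\,ds.
\end{array}\right.
\end{equation}
Here $Q(t,r)$ is the total charge within distance $r$. The phase space is
\[
X=\{(\chi,P)\mid \chi_r,P\in L^2(1,\infty),\ \chi(1)=0\}.
\]
A \emph{static solution} is a time independent solution of \eqref{P} with finite energy.

The long time behaviour of the Klein-Gordon-Maxwell system is known in situations where the scalar field disperses, such as large data without a source \cite{YY} and small charges on a black hole \cite{V}. Convergence to nontrivial steady states has been proved for several radial wave equations \cite{DY,JLX,KLS} by the channels of energy of \cite{DKM}. In those equations a finite energy field is small, in the scale invariant sense, far from the origin. This fails for \eqref{P}, which is energy subcritical: the scale invariant quantities are $\chi$ and $Q$, and finite energy does not even bound them. Moreover the interaction has long range, and its strength is one of the unknowns.

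We deal with these difficulties by a time dependent weight, which gives scale invariant bounds for the limits of a solution as $t\to+\infty$. It combines the splitting of the energy into inward and outward parts used by Shen \cite{S} with a variant of the $r^p$ weights of Dafermos and Rodnianski \cite{DR}. Then, following the usual scheme for global attraction (see \cite{KK}), we prove that all these limits are static.

Our results are the following.

\begin{theorem}\label{th1}
If $Z\le\frac12$, the Coulomb solution is the only static solution and, up to gauge transformations, the only state of least energy.

If $Z>\frac12$, there is exactly one static solution $\chi_0$ which is positive in $(1,\infty)$. Its energy $\E_0$ is less than $Z^2$ and, up to gauge transformations, it is the only minimizer of $\E$ among all states, symmetric or not.

Every static solution with $\chi\not\equiv0$ screens the charge completely. More precisely, as $r\to\infty$,
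\begin{equation}\label{asym}
|\chi|^2\sim\frac1{2\min(\la,1)\log r},\qquad
Q^2\sim\left\{\begin{array}{ll}
c\,(\log r)^{-1/\la}&\hbox{if }\la<1,\\
(2\log r\,\log\log r)^{-1}&\hbox{if }\la=1,\\
(\la-1)(2\log r)^{-1}&\hbox{if }\la>1,
\end{array}\right.
\end{equation}
where $c>0$ depends on the solution.
\end{theorem}

\begin{theorem}\label{th2}
Let $Z,\la>0$. Every solution of \eqref{P} with finite energy $\E$ is global, and there is a static solution $(\chi_*,P_*)$, with energy at most $\E$, such that for all $R>1$
\[
\lim_{t\to+\infty}\ \min_{\vartheta\in\R}\ \big\|(\chi,P)(t)-e^{i\vartheta}(\chi_*,P_*)\big\|_{H^1(1,R)\times L^2(1,R)}=0 .
\]
If $Z>\frac12$, then moreover
\begin{itemize}
\item[1.] $\lim_{r\to\infty}\lim_{t\to+\infty}Q(t,r)=0$ whenever $\E<Z^2$, and there are arbitrarily small data in $C_0^\infty(1,\infty)$ with $\E<Z^2$;
\item[2.] there is $\E_1>\E_0$ such that we can take $\chi_*=\chi_0$ whenever $\E<\E_1$.
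\end{itemize}
\end{theorem}

Section \ref{s2} contains the weighted inequality and a first rigidity result. In Section \ref{s3} we study static solutions and prove Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{s4}.

We write $C$ for positive constants whose value is irrelevant. In Sections \ref{s2} and \ref{s4} they do not depend on the solution.

\section{Preliminary results}\label{s2}

Set
\[
w_\pm=P\pm\chi_r,\quad U=Q^2+\frac\la2|\chi|^4,\quad e_\pm=|w_\pm|^2+\frac U{r^2},\quad e=\frac{e_++e_-}2,\quad \alpha(t)=\chi_r(t,1),
\]
so that $\E=\int_1^\infty e\,dr$. Time reversal $(\chi,P)(t)\mapsto(\bar\chi,-\bar P)(-t)$ preserves \eqref{P} and exchanges $e_+$ and $e_-$. We call a finite energy solution \emph{localized} if
\[
\lim_{L\to\infty}\ \sup_{t\in\R}\int_L^\infty e\,dr=0 .
\]
The aim of this section is the following result.

\begin{proposition}\label{rig}
A localized solution such that $\chi\to0$ as $r\to\infty$, uniformly for $|t|\le2r$, is static.
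\end{proposition}

Its proof requires several lemmas.

\begin{lemma}\label{flow}
Finite energy data in $X$ generate unique global solutions in $C(\R;X)$, which depend continuously on the data and conserve the energy. If $R\ge1$ and $a(t,r)$ is bounded and Lipschitz, then
\begin{multline}\label{id}
\frac d{dt}\int_R^\infty ae_\pm\,dr=\mp a\Big(|w_\pm|^2-\frac U{r^2}\Big)\Big|_{r=R}\\
+\int_R^\infty\Big[(a_t\mp a_r)|w_\pm|^2+\Big(a_t\pm a_r\mp\frac{2a}r\Big)\frac U{r^2}\Big]dr .
\end{multline}
\end{lemma}

\begin{proof}
On $X$ we have $\|\chi/r\|_2\le2\|\chi_r\|_2$ and $|\chi|^2\le r\|\chi_r\|_2^2$, and therefore $\|\phi\|_\infty+\|r\phi_r\|_\infty\le2Z+C\|\chi_r\|_2\|P\|_2$. So \eqref{P} is the free wave equation perturbed by a continuous polynomial map of $X$. By \cite[Section 6.1]{Pa} it is locally well posed, solutions persist while their norm is bounded, and they are classical for data in the domain of the generator. For such data we compute $Q_t=-\Im(\bar\chi\chi_r)$ and
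\begin{equation}\label{tr}
(D_t\pm\p_r)\chi=w_\pm,\qquad (D_t\mp\p_r)w_\pm=N_\pm:=r^{-2}(\pm iQ-\la|\chi|^2)\chi .
\end{equation}
It follows that $(\p_t\mp\p_r)|w_\pm|^2+r^{-2}(\p_t\pm\p_r)U=0$, which gives \eqref{id} when $a$ vanishes for large $r$. This extends to all data by density, since \eqref{tr} defines the traces $w_\pm(\cdot,R)\in L^2_{loc}$ continuously with respect to the data.

Now take $R=1$, where $|w_\pm|=|\alpha|$ and $U=Z^2$, and let $a$ be a nonincreasing cutoff function of $t+r$. Adding the two identities shows that the energy does not increase. By time reversal it is conserved, so the solution is global. A cutoff at infinity gives \eqref{id} in general.
\end{proof}

With $a=\min(r,L)$ and $V_L=\frac12\int_1^\infty a(|w_-|^2-|w_+|^2)\,dr$, we obtain in particular
\begin{equation}\label{vir}
V_L'=|\alpha|^2-Z^2+\int_1^Le\,dr+2L\int_L^\infty\frac U{r^3}\,dr .
\end{equation}
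Our main weight is
\[
m_L(r)=\min\Big(1,\frac{2r}{r+L}\Big)^2 .
\]
It equals $1$ for $r\ge L$ and decreases to $0$ as $L\to\infty$.

\begin{lemma}\label{weight}
For every finite energy solution and all $T\in\R$, $\tau>0$, $L,R\ge1$,
\[
\int_R^\infty m_Le_\pm(T)\,dr\le\int_R^\infty m_{L+\tau}\,e_\pm(T\mp\tau)\,dr+4\int_0^\tau\frac{U(T\mp\sigma,R)}{(L+\sigma)^2}\,d\sigma .
\]
\end{lemma}

\begin{proof}
By time reversal it is enough to treat the upper sign. Use \eqref{id} with $a=m_\ell(r)$, $\ell=L+T-t$. For $r>\ell$ we have $a=1$, while for $r<\ell$
\[
a_t-a_r=-\frac{8r(\ell-r)}{(r+\ell)^3}\le0,\qquad a_t+a_r=\frac{2a}r .
\]
So the last integral in \eqref{id} is nonpositive. The boundary term is at most $4U(t,R)/\ell^2$.
\end{proof}

For a localized solution we can let $\tau\to\infty$, and we get
\begin{equation}\label{tail}
\int_R^\infty m_Le_\pm(T)\,dr\le4\int_0^\infty\frac{U(T\mp\sigma,R)}{(L+\sigma)^2}\,d\sigma,\qquad \int_1^\infty m_Le_\pm\,dr\le\frac{4Z^2}L .
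\end{equation}
Then \eqref{id} with $a=\min(r,L)^2\le L^2m_L$ gives
\begin{equation}\label{carl}
2\int_{t_1}^{t_2}\!\!\int_1^Lr|w_\pm|^2\,dr\,dt\le Z^2(t_2-t_1+4L).
\end{equation}

We now introduce the scale invariant quantities $g=r\phi$, $W_\pm=rw_\pm$ and $Y=(\chi,W_+,W_-)$. They satisfy
\begin{gather}
(\p_t\mp\p_r)(W_\pm/r)=r^{-2}\big(-igW_\pm\pm iQ\chi-\la|\chi|^2\chi\big),\qquad 2r\chi_r=W_+-W_-,\label{E1}\\
2rQ_r=-\Im\big(\bar\chi(W_++W_-)\big),\qquad rg_r=g-Q=r\int_r^\infty Q_r(t,s)\frac{ds}s,\label{E2}\\
r^2\chi_{rr}+g^2\chi=\la|\chi|^2\chi+\tfrac r2\p_t(W_++W_-)+igr\chi_t,\qquad W_\pm=r\chi_t+ig\chi\pm r\chi_r.\label{E3}
\end{gather}

\begin{lemma}\label{symb}
A localized solution is smooth, and $|\p_t^j\p_r^k(Y,Q,g)|\le C_{jk}\,r^{-j-k}$ for all $j,k\ge0$. Moreover
\begin{equation}\label{norad}
|w_\pm(t,r)|\le C\int_0^\infty\frac{|\chi(t\mp\tau,r+\tau)|}{(r+\tau)^2}\,d\tau,
\end{equation}
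and there is $\kappa=\kappa(Z,\la)\ge1$ such that, for $1\le r_1\le r_2$,
\begin{equation}\label{side}
|Y(t,r_2)|\le C\Big(\frac{r_2}{r_1}\Big)^\kappa\sup_{|t'-t|\le r_2-r_1}|Y(t',r_1)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=L\int_L^\infty e\,dr$. On $[L,2L]$ we have $\min U\le2\delta$, and the oscillations of $\chi$ and $Q$ are at most $\sqrt\delta$ and $\sqrt\delta\,\max|\chi|$. Hence
\begin{equation}\label{point}
|\chi(t,L)|+|Q(t,L)|\le C(\delta^{1/4}+\delta).
\end{equation}
By \eqref{tail}, $\chi$, $Q$ and $g$ are bounded. Integrate \eqref{tr} along the characteristics. The term at the far end tends to $0$ in $L^2(dr)$ by localization, so
\[
w_\pm(t,r)=\pm\int_0^\infty\exp\Big(\mp i\int_0^\tau\phi(t\mp\sigma,r+\sigma)\,d\sigma\Big)N_\pm(t\mp\tau,r+\tau)\,d\tau .
\]
This proves \eqref{norad}. If $\chi$ and $Q$ satisfy the stated bounds up to order $n$, then so does $g$, and so do $W_\pm$ by differentiation of this formula. The expressions of $\chi_t,\chi_r,Q_t,Q_r$ then give the bounds of order $n+1$ for $\chi$ and $Q$.

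Finally, by \eqref{E1} the derivative of each component of $Y$ along a line $dt/dr\in\{0,\pm1\}$ is bounded by $C|Y|/r$. Gronwall's inequality in $r$ gives \eqref{side}.
\end{proof}

\begin{lemma}\label{crit}
If a localized solution satisfies $\iint_{|t|\le2r}(|w_+|^2+|w_-|^2)\,dt\,dr<\infty$, then $Y\to0$ as $r\to\infty$, uniformly for $|t|\le2r$.
\end{lemma}

\begin{proof}
On $\{1\le r\le2,\ |t|\le2r\}$ the functions $W_\pm(Lt,Lr)$ tend to $0$ in $L^2$ as $L\to\infty$, hence in $C^1$ by Lemma \ref{symb}. By \eqref{tr}, $r^2N_\pm\to0$ in the cone, and $r^2|N_\pm|\ge\la|\chi|^3$.
\end{proof}

The next lemma says that a solution which is small over many scales is almost static there. No smallness of $Q$ is required. We use the Landau-Kolmogorov inequality on an interval $J$:
\[
\|F^{(j)}\|_\infty\le C\big(|J|^{-j}\|F\|_\infty+\|F\|_\infty^{1-j/n}\|F^{(n)}\|_\infty^{j/n}\big),\qquad 0<j<n.
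\]

\begin{lemma}\label{slow}
For every integer $N\ge1$ there are $\eps_N,C>0$ with the following property. Let $\Gamma=\{r\ge R,\ |t|\le T+2r\}$, with $R\ge1$ and $T\ge0$. If a localized solution satisfies $|Y|\le\eps_N$ in $\Gamma\cap\{r\le L\}$, then
\[
r^j|\p_t^jY|\le C(r/L)^{3j/4}\quad\hbox{in }\Gamma,\qquad 1\le j\le N .
\]
\end{lemma}

\begin{proof}
The half lines with $dt/dr\in\{0,\pm1\}$ going from a point of $\Gamma$ to $r=\infty$ stay in $\Gamma$. Let $K$ bound $|Q|$ and $|g|$, fix an integer $n\ge N+4K+2$, and let $\delta>0$ be small. By Lemma \ref{symb} and interpolation in $t$, if $\eps_N$ is small then $r^j|\p_t^jY|\le\delta$ in $\Gamma\cap\{r\le L\}$ for $0\le j\le n$. By \eqref{E2}, after replacing $L$ with $\delta L$, in the same set we also have
\[
|rg_r|+r^j|\p_t^jQ|+r^j|\p_t^jg|\le C\delta,\qquad1\le j\le n .
\]
We prove by induction on $k\le N$ that
\[
r^j|\p_t^j(Y,Q,g)|\le C(r/L)^{\frac34\min(j,k)}\quad\hbox{in }\Gamma,\qquad0\le j\le n .
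\]
For $k=0$ this is Lemma \ref{symb}. For $k\ge1$ and $k\le j\le n$, put $\mu=3k/4$, $\omega_j=r^{-j}(r/L)^\mu$ and
\[
\|F\|_j=\sup_\Gamma\frac{|\p_t^jF|}{\omega_j},\qquad x_j=\|\chi\|_j+\|W_+\|_j+\|W_-\|_j,\qquad S=\sum_{j=k}^nx_j<\infty .
\]
Note that $j-\mu\ge\frac14$. Call a quantity \emph{negligible} if it is at most $C(\delta S+1)$, with $C$ independent of $\delta$. It suffices to show that $S$ is negligible.

When we apply $\p_t^j$ to a product, each term is $O(\omega_j)$ for $r\ge L$. For $r\le L$ the same is true, by induction, of the terms in which every factor carries fewer than $k$ derivatives. In the other terms we estimate one factor by its norm, and the rest by the bounds above. Thus \eqref{E2}, integrated from infinity, shows that $\|Q\|_j$ and $\|g\|_j$ are negligible. In \eqref{E1} and \eqref{E3}, therefore, the only terms which are not negligible are linear in $Y$ and have all derivatives on $Y$.

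For $j=n$, integrating \eqref{E1} from infinity gives
\[
\|W_\pm\|_n\le\frac{Kx_n}{n+1-\mu}+C(\delta S+1),\qquad\|\chi\|_n\le\frac{x_n}{2(n-\mu)} .
\]
By the choice of $n$, $x_n$ is negligible.

For $k\le j<n$ let $y=\p_t^j\chi$ and $A=\sup_\Gamma r|y_r|/\omega_j$, so that $|y|\le4A\omega_j$. By \eqref{E3}, $|r^2y_{rr}+g^2y|\le B\omega_j$ with $B=C(x_{j+1}+\delta S+1)$. The function $H=r^2|y_r|^2+g^2|y|^2$ vanishes at $r=\infty$, and
\[
rH_r=2r^2|y_r|^2+2\Re\big(r\bar y_r(r^2y_{rr}+g^2y)\big)+2rgg_r|y|^2\ge-C(AB+\delta A^2+1)\,\omega_j^2 .
\]
Integrating from infinity, we get $A^2\le C(AB+\delta A^2+1)$, so $A\le CB$. By the second equation in \eqref{E3}, $x_j\le C(x_{j+1}+\delta S+1)$. Hence all the $x_j$ are negligible, and $S\le C$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rig}]
By \eqref{norad}, $Y\to0$ in the cone. Apply Lemma \ref{slow} with $N=1$, $T=0$ and $R$ large, and let $L\to\infty$. We get $Y_t=0$ in $\Gamma$, and then $Q_t=g_t=0$ there. Differentiating \eqref{E1} and \eqref{E2}, we see that $\p_t(Y,Q,g)$ solves a linear homogeneous system along the lines $dt/dr\in\{0,\pm1\}$. For any $(t,r)$ and large $r'$, the segment $\{|t'-t|\le r'-r\}\times\{r'\}$ lies in $\Gamma$. Gronwall's inequality, applied from $r'$ down to $r$, gives $Y_t(t,r)=0$.
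\end{proof}

\section{Existence of a screening solution}\label{s3}

A static solution has $P=i\phi\chi$, and $\chi$ solves a second order equation with real coefficients. Since $\chi(1)=0$, it is real up to a constant phase, and we take it real. Put $s=\log r$, $f(s)=\chi(r)$ and $h=f-f'$. Regarding also $g$ and $Q$ as functions of $s$, we have
\begin{equation}\label{ode}
f'=f-h,\qquad h'=(g^2-\la f^2)f,\qquad g'=g-Q,\qquad Q'=-f^2g .
\end{equation}

\begin{proposition}\label{stat}
A static solution with $\chi\not\equiv0$ has the following properties:
\begin{itemize}
\item[1.] $\E=Z^2-\alpha^2<Z^2$;
\item[2.] $0<g\le Q$, $Q$ is decreasing, and $f,h,g,Q\to0$ at infinity;
\item[3.] $Q>\frac12$ at every zero of $\chi$, and in particular $Z>\frac12$;
\item[4.] \eqref{asym} holds.
\end{itemize}
\end{proposition}

\begin{proof}
1. Let $L\to\infty$ in \eqref{vir}. If $\alpha=0$, then $\chi\equiv0$.

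2. We have $(\phi Q)_r=-Q^2/r^2-\phi^2\chi^2$. Finite energy gives $\phi=O(r^{-1/2})$ and $\liminf r^{-1/2}|Q|=0$, so $\phi Q$ decreases to $0$. The pair $(\phi,Q)$ solves a linear system with $Q=Z$ at $r=1$, so it cannot vanish on a half line. Hence $\phi Q>0$, and $\phi,Q>0$. Then $Q$ decreases, $g\le Q$, and $g$ decreases to the same limit as $Q$.

Static solutions are localized. So \eqref{carl} gives $\int r|w_\pm|^2dr<\infty$, and $f,f'\to0$ by Lemma \ref{crit}. The function $H=f'^2+g^2f^2-\frac\la2f^4$ tends to $0$ and satisfies $H'=2f'^2+2gg'f^2$. Suppose that $\lim g>0$. Then for large $s$ we have $H\ge f'^2+\frac12g^2f^2>0$ and $H'\ge4Hg'/g$. So $H/g^4$ is nondecreasing, a contradiction.

3. The function $y=e^{-s/2}f$ solves $y''=(\frac14-g^2+\la f^2)y$. If it vanished at a point where $Q\le\frac12$, then $|y|$ would increase from there on, and $f$ would be unbounded.

4. By 2 and 3, $f\ne0$ for large $s$. Set $F=f^2$, $G=g^2$, $p=f'/f$ and $q=g'/g$. Then
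\[
p'=p-p^2-G+\la F,\qquad q'=q-q^2+F .
\]
Since $F,G\to0$, a solution of these Riccati equations on a half line tends to $0$ or to $1$. As $f$ and $g$ are bounded, $p,q\to0$. Therefore
\[
p=G\int_s^\infty e^{\int_s^\sigma(p+2q-1)}d\sigma-\la F\int_s^\infty e^{\int_s^\sigma(3p-1)}d\sigma,\qquad q=-F\int_s^\infty e^{\int_s^\sigma(2p+q-1)}d\sigma .
\]
These formulas give first $|p|+|q|\le C(F+G)$, and then
\[
p=G-\la F+O\big((F+G)^2\big),\qquad q=-F+O\big((F+G)^2\big).
\]
The ratio $m=G/F$ thus satisfies
\begin{equation}\label{ratio}
m'=2Fm\big[\la-1-m+O\big((F+G)(1+m)\big)\big],
\end{equation}
so it is bounded. Hence $(1/F)'=2(\la-m)+O(F)$ is bounded, and $\int^\infty F=\infty$. Now \eqref{ratio} gives $m\to(\la-1)_+$, whence $1/F\sim2\min(\la,1)s$. Since $Q=g(1-q)\sim g$, this settles the case $\la>1$.

If $\la=1$, then $(1/m)'=2F+O(F^2)/m$ with $F^2$ integrable, so $1/m\sim\log s$. If $\la<1$, then \eqref{ratio} gives $m=O(s^{-\delta})$ for some $\delta\in(0,1)$. So $q=-(2\la s)^{-1}+O(s^{-1-\delta})$, and $G\sim cs^{-1/\la}$.
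\end{proof}

The following result will single out the limit in Theorem \ref{th2}.

\begin{proposition}\label{finite}
Up to a phase, there are finitely many static solutions with a given energy.
\end{proposition}

\begin{proof}
By Proposition \ref{stat} we may fix $\alpha>0$. Let $\mathcal B\subset(0,Z]$ be the set of those $\beta$ for which the solution of \eqref{ode} with $(f,h,g,Q)(0)=(0,-\alpha,\beta,Z)$ is a static solution. These solutions have the same energy and satisfy $0<g\le Z$, so $\mathcal B$ is compact by continuous dependence and Fatou's lemma. We show that, near each $\beta_*\in\mathcal B$, the set $\mathcal B$ is the zero set of an analytic map. Its accumulation points then form an open and compact subset of $\R$, so there are none. A star denotes the solution corresponding to $\beta_*$, and $s_0$ is a large number on which the constants do not depend.

Let $\mathcal Kh(s)=\int_s^\infty e^{s-\sigma}h(\sigma)\,d\sigma$. For bounded solutions with $hQ\ne0$, system \eqref{ode} is equivalent to $f=\mathcal Kh$, $g=\mathcal KQ$ and
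\begin{equation}\label{red}
h'/h=Q^2-\la h^2+b_1,\qquad Q'/Q=-h^2+b_2,
\end{equation}
where $b=(b_1,b_2)$ equals
\[
\mathcal R(h,Q)=\big((g^2-\la f^2)f/h-Q^2+\la h^2,\ h^2-f^2g/Q\big).
\]
Suppose that $h,Q$ are complex valued and satisfy
\begin{equation}\label{1s}
|h|^2+|Q|^2+|h'/h|+|Q'/Q|\le C/s\quad\hbox{on }[s_0,\infty).
\end{equation}
Then $\mathcal Kh/h$ and $\mathcal KQ/Q$ are $1+O(1/s)$, so $|\mathcal R(h,Q)|\le Cs^{-2}$. By the previous proof, this applies to $(h_*,Q_*)$.

Let $\mathcal Y$ be the space of continuous $b:[s_0,\infty)\to\mathbb C^2$ with norm $\sup s^{3/2}|b|$. For $\|b\|<1$ we solve \eqref{red} in the form $h=h_*e^\xi$, $Q=Q_*e^\eta$. With $\zeta=\la\eta-\xi$,
\[
\xi'=Q_*^2(e^{2\eta}-1)-\la h_*^2(e^{2\xi}-1)+O(s^{-3/2}),\qquad\zeta'=-Q_*^2(e^{2\eta}-1)+O(s^{-3/2}).
\]
As long as $V=|\xi|^2+|\zeta|^2\le1$, it follows that
\[
\frac{V'}2\le-\frac2\la Q_*^2V+\Big(\frac4\la Q_*^2-2\la h_*^2\Big)|\xi|^2+C\big(Q_*^2V^{3/2}+h_*^2|\xi|^3+s^{-3/2}V^{1/2}\big).
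\]
Since $Q_*^2/h_*^2\to(\la-1)_+\le\la^2/4$, we may assume $Q_*^2\le\la^2h_*^2/3$. So there is $\delta>0$ such that $V'\le Cs^{-3/2}V^{1/2}$ while $V\le\delta$. If $V(s_0)<\delta/4$ and $s_0$ is large, then $V<\delta$ on $[s_0,\infty)$ and \eqref{1s} holds.

The map sending $b$ and the initial value $(h,Q)(s_0)$ to $\mathcal R(h,Q)\in\mathcal Y$ is therefore bounded by $Cs_0^{-1/2}$. It is holomorphic, because its value at each $s$ is. By the Cauchy estimates it is a contraction in $b$ on $\|b\|\le\frac12$. The fixed point is holomorphic in the initial value, and real when that value is real. We obtain an analytic map $\Phi$, defined near $(h_*,Q_*)(s_0)$, such that the condition
\begin{equation}\label{graph}
(f,g)(s_0)=\Phi\big((h,Q)(s_0)\big)
\end{equation}
produces a solution of \eqref{ode} bounded by $Cs^{-1/2}$ on $[s_0,\infty)$. For $\beta$ near $\beta_*$, \eqref{graph} is an analytic equation in $\beta$ which implies $\beta\in\mathcal B$.

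Conversely, let $\beta\in\mathcal B$ be close to $\beta_*$. On $[s_0,\infty)$ we have $0<g\le Q(s_0)$ and, by the maximum principle, $|f|\le\max(|f(s_0)|,Q(s_0)/\sqrt\la)$. So $f$ and $g$ are uniformly small. But two bounded solutions with $|f|,|g|\le\eps$ and the same $(h,Q)(s_0)$ coincide if $\eps$ is small. Indeed, in the norm $\sup e^{-s/2}|\cdot|$ their difference satisfies $\|(\Delta f,\Delta g)\|\le2\|(\Delta h,\Delta Q)\|\le C\eps^2\|(\Delta f,\Delta g)\|$. Hence \eqref{graph} holds.
\end{proof}

The uniqueness argument below is a relativistic form of the convexity in the density used in \cite{BBL}.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $Z>\frac12$. Since the constant $\frac14$ in Hardy's inequality is sharp, there is a real $\zeta\in C_0^\infty(1,\infty)$ such that, for small $\eps\neq0$,
\begin{equation}\label{trial}
\E\big(\eps\zeta,\,i\eps Z\zeta/r\big)=Z^2+\eps^2\int_1^\infty\Big(\zeta_r^2-\frac{Z^2\zeta^2}{r^2}\Big)dr+O(\eps^4)<Z^2 .
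\end{equation}
Weak convergence in $X$ implies pointwise convergence of $\chi$ and $Q$. So $\E$ is weakly lower semicontinuous and coercive on $X$, and it has a minimizer, with $\chi\not\equiv0$. Compactly supported variations of $P$ and $\chi$ give $P=i\phi\chi$ and $\chi_{rr}+\phi^2\chi=\la r^{-2}|\chi|^2\chi$, so minimizers are static. The pair $(|\chi|,i\phi|\chi|)$ is also a minimizer. Hence $\chi_0=|\chi|$ is a static solution, and it is positive because it cannot have a double zero.

Now let $\chi$ be any positive static solution if $Z>\frac12$, or the Coulomb solution if $Z\le\frac12$. Let $\phi$ be its potential and $u=\chi/r$. For an arbitrary state, the Gauss law tested with $\phi$ reads
\[
\int_\Omega{\bf E}\cdot\nabla\phi\,dx=-4\pi Z\phi(1)+\int_\Omega\phi\,\Im(\bar\psi\Pi)\,dx .
\]
This is legitimate since $\phi\in L^4$ and $\nabla\phi\in L^2$. Expanding the squares, we deduce
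\begin{multline}\label{squares}
4\pi\E=c_0+\int_\Omega\Big(|{\bf E}+\nabla\phi|^2+|{\bf H}|^2+|\Pi-i\phi\psi|^2+\frac\la2\big(|\psi|^2-u^2\big)^2\Big)dx\\
+\int_\Omega\Big(|{\bf D}\psi|^2-(\phi^2-\la u^2)|\psi|^2\Big)dx,
\end{multline}
where $c_0$ does not depend on the state.

The last integral is nonnegative. Indeed $|{\bf D}\psi|\ge|\nabla|\psi||$, and the form $\int|\nabla v|^2-(\phi^2-\la u^2)v^2$, whose potential is $O(r^{-2})$, is nonnegative on $\mathcal D^{1,2}_0(\Omega)$. This is Hardy's inequality if $u=0$, and otherwise it holds because $u$ is a positive solution of $-\Delta u=(\phi^2-\la u^2)u$.

Both integrals vanish at our static solution, which is therefore a minimizer. Any other minimizer has $|\psi|=u$, ${\bf E}=-\nabla\phi$, $\Pi=i\phi\psi$ and ${\bf H}=0$. As $\Omega$ is simply connected, we can gauge ${\bf A}$ away, and then $|\nabla\psi|=|\nabla u|$ forces a constant phase. This proves the uniqueness statements. The remaining ones are in Proposition \ref{stat}.
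\end{proof}

\section{Convergence to a static solution}\label{s4}

We first describe the limits of a solution. Let $X_{loc}$ denote $X$ with the topology of convergence in $H^1(1,R)\times L^2(1,R)$ for every $R$.

\begin{proposition}\label{comp}
For every solution with finite energy $\E$ there is $\E_\infty\le\E$ with the following property. Any sequence $t_n\to+\infty$ has a subsequence along which $(\chi,P)(t_n+t)$ converges in $X_{loc}$, locally uniformly in $t$, to a localized solution of energy $\E_\infty$.
\end{proposition}

\begin{proof}
Let $I_\pm(t,L)=\int_1^\infty m_Le_\pm(t)\,dr$ and $\Theta=\liminf_{t\to+\infty}I_-(t,t)$. Lemma \ref{weight} with $R=1$ gives $I_+(T,L)\le I_+(0,L+T)+4Z^2/L$. By dominated convergence,
\begin{equation}\label{in}
\limsup_{T\to+\infty}I_+(T,L)\le4Z^2/L .
\end{equation}
Since $m_{t+c}-m_t\to0$ uniformly for fixed $c$, the same lemma gives $I_-(T,L)\le\Theta+4Z^2/L$. Also $\liminf_TI_-(T,L)\ge\Theta$, because $m_L$ decreases in $L$. So, with $\E_\infty=\E-\Theta/2$, as $T\to+\infty$ we have
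\begin{equation}\label{loc}
\E_\infty-4Z^2/L-o(1)\le\int_1^L(1-m_L)\,e(T)\,dr\le\E_\infty+o(1).
\end{equation}

The first derivatives of $\chi$ and $Q$ are bounded in $L^\infty(\R;L^2(1,R))$, and $\int_R^\infty|Q|r^{-2}dr\le\sqrt{\E/R}$. By the Ascoli theorem, along a subsequence the translates of $\chi$, $Q$ and $\phi$ converge locally uniformly.

Fix $R$ and $\tau>2R$. Integrate \eqref{tr} backwards for a time $\tau$, using $w_-=-w_+$ when a characteristic meets $r=1$. This writes $w_\pm(t_n+t)$ on $(1,R)$ as the sum of two terms. The first depends only on $\chi,Q,\phi$ and converges uniformly. The square of the $L^2$ norm of the second is at most $I_+(t_n+t-\tau,\tau-R)$. Since $\tau$ is arbitrary, \eqref{in} shows that the sequence is Cauchy in $L^2(1,R)$, locally uniformly in $t$.

By \eqref{loc}, the limit has energy $\E_\infty$ and satisfies $\int m_Le\,dr\le4Z^2/L$ at all times. So it belongs to $C(\R;X)$ and is a localized solution.
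\end{proof}

It remains to remove the decay assumption from Proposition \ref{rig}. At the Coulomb energy this requires the following lemma.

\begin{lemma}\label{epsreg}
Let $Z>\frac12$. For every $\eps>0$ there is $\eta>0$ such that, for any localized solution and any $(t_0,r_0)$,
\[
\int_{|t-t_0|\le6r_0}|\alpha|^2\,dt\le\eta\quad\Longrightarrow\quad|Y(t_0,r_0)|\le\eps .
\]
\end{lemma}

\begin{proof}
Enlarge $\kappa$, depending only on $Z$ and $\la$, so that $|y|+r|y_r|$ grows at most like $r^\kappa$ for the solutions of $r^2y_{rr}+(g^2-\la|\chi|^2)y=0$. Fix $N>2\kappa$ and $\theta=1/(2\kappa)$. We may assume $\eps\le\eps_N$. Suppose that there are counterexamples with $\eta\to0$.

Call a point \emph{bad} if $|Y|>\eps$ there. Starting from $(t_0,r_0)$, we pass from a bad point $(t,r)$ to a bad point $(t',r')$ with $r'\le r/2$ and $|t'-t|\le3r$, as long as one exists. The process stops because $r\ge1$. After a time translation, we obtain $L\ge\frac12$ such that
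\[
|Y(0,2L)|>\eps,\qquad|Y|\le\eps\ \hbox{ for }r\le L,\ |t|\le6L,\qquad\int_{|t|\le6L}|\alpha|^2\,dt\le\eta .
\]
Since $|Y(t,1)|\le2|\alpha(t)|$ and $|\alpha'|\le C$, \eqref{side} implies that $L\to\infty$ as $\eta\to0$. Put $\rho=r/L$. By Lemma \ref{slow} with $R=1$ and $T=2L$,
\begin{equation}\label{slow2}
r^j|\p_t^jY|\le C\rho^{3j/4}\qquad\hbox{for }|t|\le2L,\ r\ge1,\ 1\le j\le N .
\end{equation}
By \eqref{E3}, with $b=Z^2-g^2+\la|\chi|^2$,
\begin{equation}\label{euler}
r^2\chi_{rr}+Z^2\chi=b\chi+O(r|Y_t|),\qquad|Y|\le C\big(|\chi|+r|\chi_r|+r|Y_t|\big).
\end{equation}

Fix $|t|\le2L$ and let $\xi(r)=|\chi|+r|\chi_r|+\rho^{3/4}$. Then $|Y|\le C\xi$, and $\xi(s)\le C(s/r)^\kappa\xi(r)$ for $s\ge r$. As $|Y|^2\le C|Y|^\theta$, \eqref{E2} gives $|g-Q|\le C\xi^\theta$, and so
\[
|b(r)|\le C\xi(r)^\theta+C\int_1^r\xi^2\,\frac{ds}s .
\]
The kernel of $r^2\p_r^2+Z^2$ is spanned by $r^{1/2\pm i\nu}$, with $\nu=\sqrt{Z^2-1/4}>0$. By variation of constants,
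\[
\frac{\xi(r)}{\sqrt\rho}\le C\big(\sqrt L\,|\alpha(t)|+\rho^{1/4}\big)+C\int_1^r|b(s)|\frac{\xi(s)}{\sqrt{s/L}}\,\frac{ds}s .
\]
Outside a set of times of measure at most $\eta^{1/2}L$, we have $\sqrt L|\alpha(t)|\le\eta^{1/4}$. For such times $\xi<\rho^{1/4}$ at $r=1$. As long as $\xi\le\rho^{1/4}$, the last two displays and Gronwall's inequality give
\[
|b|\le C\rho^{\theta/4},\qquad\xi\le C\big(\eta^{1/4}\rho^{1/2}+\rho^{3/4}\big).
\]
By continuity these bounds hold for $\rho\le\rho_0$, with $\rho_0>0$ independent of $\eta$.

By Lemma \ref{symb}, a subsequence of $(Y,Q,g)(Lt,Lr)$ converges in $C^\infty_{loc}(\{r>0\})$. We keep the same letters for the limit. It satisfies \eqref{side} for all $0<r_1\le r_2$, as well as \eqref{euler} and $|Y(0,2)|\ge\eps$. For $|t|\le2$ and $r\le\rho_0$ it also satisfies
\[
|Y|\le Cr^{3/4},\qquad|b|\le Cr^{\theta/4},\qquad|\p_t^NY|\le Cr^{-N/4}.
\]
Suppose that $Y=O(r^\mu)$ in this set, with $\frac34\le\mu\le\frac N2$. Interpolation on $[-2,2]$ gives $rY_t=O(r^{\mu+1/4})$, so that $r^2\chi_{rr}+Z^2\chi=O(r^{\mu+\theta/4})$. Since $Y=o(r^{1/2})$, we can apply variation of constants from $r=0$ with no homogeneous term, and we get $Y=O(r^{\mu+\theta/4})$. After finitely many steps $Y=O(r^{N/2})$. As $N>2\kappa$, letting $r_1\to0$ in \eqref{side} gives $Y(0,2)=0$, a contradiction.
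\end{proof}

\begin{proposition}\label{liou}
Every localized solution is static.
\end{proposition}

\begin{proof}
By \eqref{tail} and Lemma \ref{symb}, the closure $\mathcal O$ of the orbit in $X$ is compact and invariant. It consists of data of localized solutions, all with the same energy $\E$. Recall the Krylov-Bogolyubov construction: averages of Dirac masses along the orbit, over intervals of length tending to infinity, accumulate at invariant probability measures on $\mathcal O$.

Let $\mu$ be any invariant probability measure on $\mathcal O$. Integrate \eqref{carl} with respect to $\mu$, and let first $t_2-t_1$ and then $L$ tend to infinity. By invariance,
\[
\int_{\mathcal O}\iint_{|t|\le2r}|w_\pm|^2\,dt\,dr\,d\mu=4\int_{\mathcal O}\int_1^\infty r|w_\pm|^2\,dr\,d\mu\le2Z^2 .
\]
By Lemma \ref{crit} and Proposition \ref{rig}, $\mu$ is concentrated on static solutions. In particular $\mathcal O$ contains one, so $\E\le Z^2$.

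Assume that $\E<Z^2$, and let $\delta\in(0,1)$. By Propositions \ref{stat} and \ref{finite}, there is $R$ such that $U(R)\le\delta$ for all static solutions in $\mathcal O$. So $\int U(R)\,d\mu\le\delta$ for every invariant $\mu$. Consequently, for large $L$, the mean of $U(\cdot,R)$ over any time interval of length $L$ is at most $2\delta$. Splitting the time integral in \eqref{tail} into such intervals, we get $L\int_L^\infty e\,dr\le C\delta$ for all $t$. By \eqref{point}, $\chi\to0$ as $r\to\infty$ uniformly in $t$, and Proposition \ref{rig} applies.

Assume now that $\E=Z^2$. If $Z\le\frac12$, we conclude by Theorem \ref{th1}, so let $Z>\frac12$. By \eqref{vir} and \eqref{tail}, $V_L'\ge|\alpha|^2-4Z^2/L$. By \eqref{tail} and \eqref{carl}, each of the intervals $[L,2L]$ and $[-2L,-L]$ contains a time at which $|V_L|\le C$. Hence $\alpha\in L^2(\R)$.

Consider any limit in $C^\infty_{loc}(\{r>0\})$ of $(Y,Q,g)(Lt,Lr)$ as $L\to\infty$, and denote it by the same letters. It is bounded and satisfies \eqref{tr}, \eqref{norad} and \eqref{side}. By Lemma \ref{epsreg}, $Y=0$ for $|t|>6r$. By \eqref{side} with small $r_1$, $Y=0$ for $|t|\ge r$. Fix $v>0$ and, for $\sigma\le0$, set
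\[
M(\sigma)=\sup\{|\chi(t,r)|\mid t-r=\sigma,\ t+r\ge v\}.
\]
On this half line $r\ge v/2$, so $|w_-|\le CM(\sigma)/v$ by \eqref{norad}. Integrating $(D_t-\p_r)\chi=w_-$ from the line $t=r$, we get $M(\sigma)\le Cv^{-1}\int_\sigma^0M$, whence $M=0$. As $v$ is arbitrary, the limit has $\chi\equiv0$. Thus the original solution satisfies the assumption of Proposition \ref{rig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{comp} the forward orbit is relatively compact in $X_{loc}$, so its set of limit points as $t\to+\infty$ is nonempty and connected. By Proposition \ref{liou} this set consists of static solutions of energy $\E_\infty\le\E$. By Proposition \ref{finite} they all agree up to a phase. This proves the convergence, which implies that $Q(t,\cdot)$ converges locally uniformly to the charge function of $\chi_*$.

If $\E<Z^2$, then $\chi_*\not\equiv0$. So statement 1 follows from Theorem \ref{th1} and \eqref{trial}.

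For statement 2, let $\E_1$ be the infimum of the energies of the static solutions other than $e^{i\vartheta}\chi_0$. Suppose that $\E_1=\E_0$. Then there are sign changing static solutions $\chi_n$, with $\alpha_n>0$, whose energies tend to $\E_0$. We have $\alpha_n\to\alpha_0$ by Proposition \ref{stat}, and $\phi_n(1)\to\phi_0(1)$ by \eqref{squares}. So $(\chi_n,Q_n)\to(\chi_0,Q_0)$ in $C^1_{loc}[1,\infty)$. Choose $R$ with $Q_0(R)<\frac12$. For large $n$, $\chi_n$ has no zero in $(1,R]$, and by Proposition \ref{stat} it has none beyond $R$. This is a contradiction.
\end{proof}

\begin{remark}
If the ball has radius $r_0$, scaling shows that the ground state carries the charge $Q_0(r/r_0)$ within distance $r$. By \eqref{asym} this tends to $0$ as $r_0\to0$, for every $r$ and every $Z>\frac12$. So a supercritical point charge is invisible at any positive distance, whereas a charge $Z\le\frac12$ is not screened at all.

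Our proofs use $\la>0$, and the proof of Theorem \ref{th2} uses spherical symmetry. We do not determine which static solution is selected by data with energy at least $\E_1$.
\end{remark}

\end{document}
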